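# Explosive decay of a metastable multicomponent mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation of a suddenly supersaturated multicomponent vapor is studied in the limit of a high activation barrier, at constant volume and at constant pressure. The sign of one explicit quantity decides whether the known reduction to one-component kinetics is valid. When it is positive, the reduction is asymptotically exact. When it is negative, the droplets lower the barrier and the decay is explosive. The vapor then follows a fractional condensation curve, the size spectrum is a power law, and the number of droplets is exponentially larger. The lifetime, the spectrum and the number of droplets are obtained with their constants.

## 1. Introduction

This paper describes how a vapor of $n$ components condenses after it has suddenly been made metastable.

The stationary rate of binary nucleation goes back to Reiss [1] and Stauffer [2]. The decay of a one-component vapor was described by Kuni, Grinin and Kabanov [3] and, for diffusion-limited growth, by Farjoun and Neu [4]. Kurasov [5] treated $n$ components. He fixed the composition of the droplets, linearized the barrier and reduced the problem to that of [3]. He later added several channels and secondary nucleation [6]. Kuni, Lezova and Shchekin [7] found the power-law relaxation of the composition of a binary droplet in a fixed vapor. The multicomponent diffusion regime is reviewed in [8], and the heat of condensation is included in [9]. To our knowledge, in all these theories the droplets suppress their own nucleation, so the initial barrier sets their number.

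Here the external conditions of [5] are generalized, and the composition of every droplet evolves freely. Let $\Lambda\varphi(\sigma)$ be the barrier after $\sigma$ molecules have been removed by fractional condensation, with $\Lambda\to\infty$. Let $Z$ be the prefactor of the nucleation rate.

- If $\varphi'(0)>0$, the reduction of [5] is exact in the limit, and the number of droplets is $N\propto Z^{3/4}\Lambda^{-1/4}e^{-3\Lambda\varphi(0)/4}$ (Result 1).
- If $\varphi'(0)<0$, it fails. Nucleation accelerates up to the first minimum $\sigma_*$ of $\varphi$. Under an explicit condition it stops there, with $N\propto Z^{3/4}\Lambda^{(3\kappa-1)/8}e^{-3\Lambda\varphi(\sigma_*)/4}$. The exponent $\kappa$ comes from the lag of the droplet composition behind the vapor (Result 2).
- In the second case the spectrum of radii is $r^{-4}$, up to a slowly varying factor, over an exponentially wide range (Result 3).

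The second case and the criterion separating the two are the main new results. The condensation curve is Rayleigh's [10], and the $r^{-4}$ spectrum is known empirically for aerosols as Junge's law [11]. Passing to logarithmic derivatives to obtain a Lotka–Volterra system is a classical device. The Lyapunov function used for that system is Volterra's (see [12]).

The model is that of [5], apart from the external conditions:

- The system is spatially homogeneous and isothermal.
- Droplets appear with negligible size at the quasistationary rate.
- They grow in the free-molecular regime, without curvature corrections or coalescence.

The initial volume is unity and energies are in thermal units. Constants $C,c>0$ do not depend on $\Lambda$ or $Z$. The sign $\simeq$ means that a ratio tends to 1, and $\asymp$ that it is bounded above and below. For a vector $x$ we write $|x|=\sum|x_i|$ and $\Sigma x=\sum x_i$.

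## 2. Free energy of embryos and rate of nucleation

Let $n_i$ be the initial number of molecules of component $i$, with $n_0=\sum n_i$ and $y_i=n_i/n_0$. Let $m_i$ of them be in droplets, and put $\sigma=|m|$. The saturation ratios are

$$S_i(m)=S_i(0)\,\frac{1-m_i/n_i}{1-\theta\sigma/n_0}.\tag{1}$$

The value $\theta=0$ gives the constant volume of [5]. At constant pressure, $\theta\in(0,1]$ is the initial mole fraction of the condensing vapors, the rest being a passive gas.

An embryo $\nu=(\nu_i)$ has composition $\mu=\nu/|\nu|$ and activities $a_i=\mu_if_i(\mu)$. The $f_i$ are smooth and positive and obey the Gibbs–Duhem relation. The free energy is $\gamma(v\cdot\nu)^{2/3}-\sum\nu_i\ln(S_i/a_i)$, where $v_i$ are the molecular volumes. Its saddle value is $\Lambda F$, with

$$\Lambda=\frac{4\gamma^3}{27},\qquad F=\lambda^{-2},\qquad \lambda(m)=\max_\mu\frac{\sum\mu_i\ln(S_i/a_i)}{v\cdot\mu}.\tag{2}$$

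The maximum is attained at the critical composition $\mu^c$. The critical embryo contains $\nu_c=2\Lambda/(\lambda^3\,v\cdot\mu^c)$ molecules. The number of droplets formed per unit time is

$$I(m)=Z\exp[G(m)-\Lambda F(m)].\tag{3}$$

The bounded function $G$ describes the slow variation of the prefactor.

## 3. Growth of droplets

A droplet born at time $s$ has content $\nu(t,s)$ and reduced radius $r=|\nu|^{1/3}$. It grows by the law of [5],

$$\partial_t\nu=r^2w(m,\mu),\qquad w_i=k_i(v\cdot\mu)^{2/3}\,[S_i(m)-a_i(\mu)].\tag{4}$$

A droplet that evaporates completely is removed. The steady composition $\bar\mu(m)$ and the velocity $u(m)$ are defined by

$$w(m,\bar\mu)=3u\bar\mu.\tag{5}$$

Droplets start with this composition: $\nu(t,s)/(t-s)^3\to u^3\bar\mu$, taken at $m(s)$, as $t\downarrow s$. The balance of substance closes the system:

$$m(t)=\int_0^tI(s)\,\nu(t,s)\,ds,\qquad I(s)=I(m(s)).\tag{6}$$

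All statements below hold for any solution of (3)–(6).

The fractional condensation curve $M$ and the barrier along it are defined by

$$\frac{dM}{d\sigma}=\bar\mu(M),\qquad M(0)=0,\qquad \varphi(\sigma)=F(M(\sigma)).\tag{7}$$

We assume the following on a compact neighborhood $\mathcal D$ of the arc of this curve under consideration:

- The functions $F$, $G$, $\bar\mu$ and $u$ are smooth, and $\lambda$, $u$ and the $\bar\mu_i$ are positive.
- The liquid of composition $\bar\mu$ is stable: the symmetric matrix $H_{ij}=\partial\ln a_i/\partial\nu_j$ is nonnegative.

For an ideal solution $\bar\mu_i=k_iS_i/(k_i+\Omega)$, with $\Omega$ fixed by $\Sigma\bar\mu=1$, and these assumptions hold wherever $\sum S_i>1$.

Let $\chi=w/\Sigma w$, and let $X(m)$ be its derivative in $\mu$ at $\bar\mu$. Since $H\bar\mu=0$, the operator $X$ is a positive multiple of the map induced by $-\mathrm{diag}(k_ia_i)H$ on $\mathbb R^n/\bar\mu$. Its eigenvalues are therefore real and nonpositive.

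In differentiating (2), the variation of $\mu^c$ does not contribute. With (1) this gives, at $m=0$,

$$\Lambda\varphi'(0)=\frac{\nu_c}{n_0}(Q-\theta),\qquad Q=\sum_i\frac{\mu_i^c\bar\mu_i}{y_i}=1+\sum_i\frac{(\mu_i^c-y_i)(\bar\mu_i-y_i)}{y_i}.\tag{8}$$

For one component $Q=1$. In a mixture $Q<1$ when the growing droplets leave the vapor enriched in the components that the critical embryo prefers.

## 4. Concentration of the solution in droplets

Suppose that $m\in\mathcal D$ on $[s,t]$, and let $\omega(s,t)$ be the length of its path. Take $u,\bar\mu,X$ at $m(t)$, and put

$$U(x)=X\,x^{3(1-X)},\qquad x=\frac{t'-s}{t-s}.$$

The function $U$ is continuously differentiable on $[0,1]$. We show that

$$\partial_t\nu=3u^3(t-s)^2\,[\bar\mu+O(\omega)],\tag{9}$$

$$\partial_t\nu-\bar\mu\,\Sigma\partial_t\nu=-3u^3(t-s)^2\Big[\int_s^tU(x)\,d\bar\mu(m(t'))+O(\omega^2)\Big].\tag{10}$$

Since $w$ is bounded, $r\le C(t-s)$. This proves both formulas when $\omega$ exceeds a fixed small number.

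For smaller $\omega$, use $\vartheta=\ln|\nu|$ as time, so that $d\mu/d\vartheta=\chi-\mu$. The deviation $\eta=\mu-\bar\mu(m)$ vanishes at birth and satisfies

$$d\eta=[(X-1)\eta+O(|\eta|^2+\omega|\eta|)]\,d\vartheta-d\bar\mu .$$

The operator $e^{(X-1)\vartheta}$ decays exponentially. Variation of constants and continuity give $\sup|\eta|\le C\omega$, and then

$$\eta(t)=-\int_s^te^{(X-1)(\vartheta(t)-\vartheta(t'))}\,d\bar\mu(m(t'))+O(\omega^2).$$

Thus $\dot r=u+O(\omega)$, which proves (9) and gives $\vartheta(t)-\vartheta(t')=-3\ln x+O(\omega)$. Finally, $\partial_t\nu=\chi\,\Sigma\partial_t\nu$ and $\chi=\bar\mu+X\eta+O(\omega^2)$. This proves (10).

## 5. Evolution equation

Introduce

$$N=\int_0^tI\,ds,\qquad B=\int_0^tI\,(t-s)\,ds,\qquad A=\int_0^tI\,(t-s)^2ds.$$

Let $\langle\cdot\rangle$ be the average over $s$ with weight $I(s)(t-s)^2/A$, and put $\varepsilon=\langle\omega\rangle$. Differentiate (6) and use (9) and (10). While $\varepsilon$ is small,

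$$\dot\sigma=3u^3A\,[1+O(\varepsilon)],\tag{11}$$

$$\frac{dm}{d\sigma}=\bar\mu(m)-\Big\langle\int_s^tU\,d\bar\mu\Big\rangle+O(\langle\omega^2\rangle)=\bar\mu(m)+O(\varepsilon).\tag{12}$$

In particular $\sigma$ increases, and $\omega\le2[\sigma(t)-\sigma(s)]$.

Fix a small $\delta>0$. For $\sigma\le\delta$ we have $\varepsilon\le2\delta$, so these equations remain valid, and

$$d\ln I/d\sigma=-\Lambda[\varphi'(0)+O(\sigma)]+O(1).$$

Let $Q\ne\theta$, mark initial values by the index 0, and put

$$\tau_0=(\Lambda|\varphi'(0)|\,u_0^3I_0)^{-1/4},\qquad z=t/\tau_0,\qquad g=\Lambda|\varphi'(0)|\sigma.\tag{13}$$

On bounded ranges of $g$, equation (11) becomes

$$\frac{dg}{dz}=3(1+o(1))\int_0^z(z-z')^2e^{\mp g}dz'.$$

By compactness and uniqueness of the limit, $g$ converges there to the solution $g_\mp$ of

$$g''''=6e^{\mp g},\qquad g(0)=g'(0)=g''(0)=g'''(0)=0.\tag{14}$$

The upper sign corresponds to $Q>\theta$. In that case $I\le I_0e^{-g/2}$ for $\sigma\le\delta$. Also $dg/dz\ge c$ for $z\ge1$, because $A$ increases. Dominated convergence now gives the following.

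**Result 1.** *If $Q>\theta$, then at the moment $t_\delta$ when $\sigma=\delta$,*

$$N\simeq I_0\tau_0\int_0^\infty e^{-g_-(z)}dz.\tag{15}$$

This is the reduction of [5], now derived without fixing the composition or linearizing the barrier beforehand.

## 6. The cascade of nucleation

Let $Q<\theta$. Assume that $\varphi'<0$ on $[0,\sigma_*)$, that $\varphi'(\sigma_*)=0$, and that $b=\varphi''(\sigma_*)>0$. Put

$$h=\sqrt{\frac2{b\Lambda}},\quad Y=\frac{\sigma-\sigma_*}h,\quad \ell=\frac1{\Lambda|\varphi'|},\quad \xi=\Lambda[\varphi(0)-\varphi(\sigma)],\quad d=Y^{-2}+h\ln\Lambda.\tag{16}$$

This section concerns the region $Y\le-Y_0$, with $Y_0$ a large constant. There $d\xi=d\sigma/\ell$ and $\ell\asymp h/|Y|$. Hence $d$ increases with $\sigma$, and so does $\ell$ up to a constant factor. The quantities $\ell$, $d\ln\ell/d\xi$ and $d\ln u/d\xi$ are $O(Y^{-2})$.

### Rough estimates

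Suppose that $m\in\mathcal D$ and $\varepsilon\le C_1\ell$ up to the current moment, as is true for small $t$. Equation (12) and Gronwall's inequality give

$$|m-M|\le CC_1\frac{\ln\Lambda}\Lambda,\qquad \frac{d\ln I}{d\xi}=1+O(C_1d).\tag{17}$$

Take $Y_0$, and then $\Lambda$, so large that $|d\ln I/d\xi-1|$ and $|d\ln\ell/d\xi|$ are below $1/100$, and the error in (11) is below $1/2$. The constants in the rest of this step depend only on these bounds, and not on $C_1$.

Divide the process into cells $j\le\xi<j+1$, and put $\tau=(\ell/I)^{1/4}$. From one cell to the next, $\tau$ decreases and $I\tau$, $I\tau^2$, $I\tau^3$ increase, each by a factor of at least $e^{1/5}$.

Let cell $j$ begin at $t_j$. In this cell $\dot\sigma\ge cI_j(t-t_j)^3$, so it is crossed in a time at most $C\tau_j$. Summing a geometric series shows that a droplet born in cell $j$ has age at most $C\tau_j$ throughout the region. The cell therefore contributes at most $CI_j\tau_j^3$ to $A$. A second summation gives $A\le CI\tau^3=C\ell/\tau$.

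By (11), crossing cell $j$ then takes a time at least $c\tau_j$. The last completed cell supplies lower bounds, and for $\xi\ge1$ we get

$$N\asymp I\tau,\qquad B\asymp I\tau^2,\qquad A\asymp I\tau^3.\tag{18}$$

Put $\alpha=\xi(t)-\xi(s)$. Droplets with $\alpha>\alpha_0$ carry a fraction at most $Ce^{-\alpha_0/5}$ of each of these integrals. Since $\omega\le C\ell\alpha$,

$$\varepsilon\le C_2\ell,\qquad\langle\omega^2\rangle\le C\ell^2.\tag{19}$$

For $\xi<1$ this is immediate. Choose $C_1=2C_2$. By continuity the supposition persists, and (17)–(19) hold up to $Y=-Y_0$.

The same argument works on any fixed interval $[0,\sigma_1]$ on which $\varphi'<0$, whether or not $\sigma_*$ exists. By (18), $N$ then exceeds $I_0\tau_0$ by an exponential factor. Thus the reduction (15) fails whenever $Q<\theta$.

### Self-similarity

Put $\rho=3u^3A/\ell$, so that $\dot\xi=\rho(1+O(\ell))$, and define

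$$p_1=\frac I{\rho N},\qquad p_2=\frac N{\rho B},\qquad p_3=\frac{2B}{\rho A}.$$

By (18), $p_k\asymp1$ for $\xi\ge1$. We have $\dot N=I$, $\dot B=N$, $\dot A=2B$ and $d\ln\rho/d\xi=p_3+O(d)$. Therefore

$$\begin{aligned}d\ln p_1/d\xi&=1-p_1-p_3+O(d),\\ d\ln p_2/d\xi&=p_1-p_2-p_3+O(d),\\ d\ln p_3/d\xi&=p_2-2p_3+O(d).\end{aligned}\tag{20}$$

The unperturbed system has the fixed point $p^*=(\frac34,\frac12,\frac14)$. Let $\Delta=p-p^*$ and

$$\mathcal V=\sum_k[\Delta_k-p_k^*\ln(p_k/p_k^*)]\asymp|\Delta|^2.$$

Then

$$\frac{d\mathcal V}{d\xi}=-\Delta_1^2-\Delta_2^2-2\Delta_3^2+\Delta_1\Delta_2-\Delta_1\Delta_3+O(d|\Delta|)\le-\frac14\sum\Delta_k^2+Cd|\Delta|.\tag{21}$$

As $d$ increases with $\xi$, it follows that

$$|p-p^*|\le C(e^{-c\xi}+d).\tag{22}$$

### The lag of composition

For a droplet born at $\xi-\alpha$, define

$$T(\alpha)=\dot\xi(t)(t-s),\qquad E(\alpha)=\frac{I(s)}{I(t)},\qquad L(\alpha)=\frac{\ell(s)}{\ell(t)}.$$

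Then $T'(\alpha)=\dot\xi(t)/\dot\xi(s)$. For any $k\in C^1[0,1]$,

$$\Big\langle\int_s^tk(x)\,d\sigma\Big\rangle=\ell\,\frac{\int ET^2T'\int_0^\alpha k\big(1-T(\alpha')/T(\alpha)\big)L(\alpha')\,d\alpha'\,d\alpha}{\int ET^2T'\,d\alpha}.\tag{23}$$

This quotient has the following *Lipschitz property*. Suppose that $\ln T'$, $\ln E$ and $\ln L$ stay within $(1+\alpha)/100$ of $\alpha/4$, $-\alpha$ and $0$. If they are changed by at most $\epsilon(1+\alpha)$, the quotient changes by $O(\epsilon)$.

To see this, interpolate the logarithms linearly. The derivatives of $\ln T$ and of the argument of $k$ along the interpolation are $O(\epsilon(1+\alpha))$. The integrands are bounded by $C(1+\alpha)e^{-\alpha/5}$, and the denominator is bounded below.

Let $\xi\ge\Lambda^{1/2}$. Droplets with $\alpha>\xi/2$ have exponentially small weight. For the others, (17) and (22) show that the three logarithms differ from $\alpha/4$, $-\alpha$ and $0$ by $O(d(1+\alpha))$. Enlarging $Y_0$ if necessary, we may substitute these values in (23), with an error $O(\ell d)$.

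In terms of $\zeta=e^{\alpha/4}-1$, the weight is then $3\zeta^2(1+\zeta)^{-4}d\zeta$, and $d\alpha'=4\zeta\,dx/(1+(1-x)\zeta)$. Moreover,

$$d\bar\mu(m(t'))=[M''(\sigma)+O(\ell(1+\alpha)+\Lambda^{-1}\ln\Lambda)]\,d\sigma(t').$$

Equation (12) becomes $dm/d\sigma=\bar\mu(m)-\ell\,[V(\sigma)+O(d)]$, where

$$V=\int_0^1W(x)U(x)M''\,dx,\qquad W(x)=\int_0^\infty\frac{12\,\zeta^3\,d\zeta}{(1+\zeta)^4(1+(1-x)\zeta)}.\tag{24}$$

Here $U$ is taken at $M(\sigma)$. Define $\tilde m$, which does not depend on $\Lambda$, by

$$\tilde m'=D\bar\mu(M)\,\tilde m-V/|\varphi'|,\qquad\tilde m(0)=0.\tag{25}$$

We have $\Lambda\int\ell\,d\;d\sigma=O(Y^{-2}+h\ln^2\Lambda)$. The initial stretch $\xi<\Lambda^{1/2}$ changes $\Lambda(m-M)$ by only $O(h)$. Gronwall's inequality therefore gives $\Lambda(m-M)=\tilde m+O(Y^{-2}+h\ln^2\Lambda)$, and

$$\ln(I/Z)=G(M)-\Lambda\varphi-\nabla F(M)\cdot\tilde m+O(Y^{-2}+h\ln^2\Lambda).\tag{26}$$

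## 7. The final pulse

Mark values at $M(\sigma_*)$ by an asterisk, and define

$$K(x)=\frac{\nabla F_*\cdot U_*(x)M_*''}{b},\qquad\kappa=\int_0^1WK\,dx,\qquad R=\lim_{\sigma\uparrow\sigma_*}\big[\kappa\ln(\sigma_*-\sigma)-\nabla F(M)\cdot\tilde m\big].\tag{27}$$

The limit exists because $\tilde m'+V_*/(b(\sigma_*-\sigma))$ is integrable, by (25). The scales of rate and time near the minimum are

$$I_*=Zh^{-\kappa}e^{G_*+R-\Lambda\varphi(\sigma_*)},\qquad\tau_*=\Big(\frac h{u_*^3I_*}\Big)^{1/4}.\tag{28}$$

Put $\psi=\ln(I/I_*)$. Let $z$ now denote time in units of $\tau_*$, counted from the moment when $Y=0$. Let $t_\delta$ now be the moment when $\sigma=\sigma_*+\delta$, with $\delta$ fixed and small.

The limiting system is

$$\frac{dY}{dz}=3\int_{-\infty}^ze^{\psi(s)}(z-s)^2ds,\qquad\frac{d\psi}{dY}=-2Y+2\Big\langle\int_s^zK(x)\,dY\Big\rangle.\tag{29}$$

For this system we define $p$ as above, with $u=1$, $\xi=-Y^2$ and $\ell=1/(2|Y|)$. The conditions of matching with the cascade are

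$$p\to p^*,\qquad d\psi/d\xi\to1,\qquad\psi+Y^2+\kappa\ln|Y|\to0\qquad(Y\to-\infty).\tag{30}$$

**Result 2.** *On bounded ranges of $Y$, the process converges to the unique solution of (29), (30) with $Y(0)=0$. If $\max K<1$, then $I(t_\delta)\le I_*e^{-c\Lambda}$, the number $\mathcal N=\int e^\psi dz$ is finite, and*

$$N(t_\delta)\simeq\mathcal N\Big(\frac{Ze^{G_*+R}}{u_*}\Big)^{3/4}\Big(\frac2{b\Lambda}\Big)^{(1-3\kappa)/8}e^{-3\Lambda\varphi(\sigma_*)/4}.\tag{31}$$

### Estimates beyond the cascade

Let $t^0$ be the moment when $Y=-Y_0$. For $t\ge t^0$, cell $j$ contributes at most $CI_j\tau_j(\tau_j+t-t^0)^2$ to $A$. The last completed cell contributes at least $c$ times its own such expression. The exponential bound on the weights of old cells therefore persists.

As long as (11) and (12) apply, this gives

$$\langle Y(t)-Y(s)\rangle\le Y+C,\qquad\langle\omega^2\rangle\le Ch^2(1+Y^2),\qquad|m-M|\le Ch^2(Y^2+\ln\Lambda).$$

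So $\varepsilon\le C(\delta+h)$ and $m\in\mathcal D$, and by continuity (11) and (12) apply up to $t_\delta$.

Since $A$ increases, (18) and (26) give $dY/dz\ge c$ for $t\ge t^0$. In particular, $t_\delta-t^0\le C\tau_*/h$.

Now multiply (12) by $h(\nabla G-\Lambda\nabla F)$ and expand about $\sigma_*$. Using $\Lambda bh^2=2$, we obtain

$$\frac{d\psi}{dY}=-2Y+2\Big\langle\int_s^tK\,dY\Big\rangle+O\big(h(Y^2+\ln\Lambda)\big).\tag{32}$$

### Passage to the limit

On each bounded range of $Y$, the function $\psi$ is bounded by (26) and (32). It is uniformly Lipschitz there, and $dY/dz\asymp1$. Every sequence $\Lambda\to\infty$ thus has a locally uniformly convergent subsequence.

The exponential bounds on old cells allow passage to the limit in all the integrals. Equations (11) and (32) turn into (29). Equations (17), (22) and (26) give (30), with errors $O(Y^{-2})$.

### Uniqueness

For a solution of (29), the equations (20) hold exactly after two replacements. Each $O(d)$ becomes $d\ln\ell/d\xi$, and the 1 in the first equation becomes $d\psi/d\xi$.

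Take two solutions satisfying (30). Let $D_p$ and $D_\psi$ be the suprema over $Y\le-Y_1$ of the differences of their $p$ and of their $d\psi/d\xi$.

The difference of $\ln p$ is bounded and obeys a linear system forced by the difference of $d\psi/d\xi$. Its matrix tends to the linearization of (20) at $p^*$, which is stable by (21). Hence $D_p\le CD_\psi$ for large $Y_1$.

On the other hand, $d\psi/d\xi=1+2\ell\langle\int K\,dY\rangle$. For the two solutions, $\ln T'$ differs by at most $\alpha D_p$ and $\ln E$ by at most $\alpha D_\psi$. The Lipschitz property of (23) gives

$$D_\psi\le CY_1^{-2}(D_p+D_\psi).$$

So $D_p=D_\psi=0$ for large $Y_1$. By (30), the two functions $\psi(Y)$ agree. So do the velocities, since $\dot\xi^4=\rho^4=6e^\psi/(\ell p_1p_2p_3)$. The solutions thus coincide for $Y\le-Y_1$, up to a shift of $z$.

After that, (29) is a Volterra system with a locally Lipschitz right side, and Gronwall's inequality keeps the solutions equal. The condition $Y(0)=0$ removes the shift.

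### End of nucleation

Note that $\max K\ge K(0)=0$. If $\max K<1$ and $\delta$ is small, (32) gives

$$d\psi/dY\le-(1-\max K)\,Y+C\qquad(0\le Y\le\delta/h).$$

Hence $\psi\le C-cY^2$, which proves the bound on $I(t_\delta)$. Since $dY/dz\ge c$, dominated convergence gives $N\simeq\mathcal NI_*\tau_*$, which is (31). This completes the proof of Result 2.

## 8. Lifetime and spectrum of sizes

These statements do not need the condition $\max K<1$.

**Result 3.** *In the explosive case $t_\delta\simeq z_\infty\tau_0$, where $z_\infty$ is the blow-up time of $g_+$ in (14). For fixed $\sigma\in(0,\sigma_*)$, a droplet born at $\sigma$ has at time $t_\delta$ the composition $\bar\mu(M(\sigma))+o(1)$. Its size $\nu_\sigma$ and the number $N_>$ of larger droplets satisfy*

$$\nu_\sigma\simeq\Big(\frac{4u\ell}I\Big)^{3/4},\qquad N_>\simeq\frac4{3\Lambda|\varphi'(\sigma)|\,\nu_\sigma},\tag{33}$$

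*where $u$, $\ell$ and $I$ are taken at $\sigma$, and $I$ is given by (26).*

After cell $j$ begins, the time left until $t_\delta$ is at most $C\tau_j+C\tau_*/h$. Here $\tau_j\le Ce^{-j/5}\tau_0$, and $\tau_*/h$ is exponentially small compared with $\tau$ at any fixed $\sigma<\sigma_*$. Together with the convergence to (14), this proves the first claim.

By (22), $\dot\xi$ grows as $e^{\xi/4}$ over bounded ranges of $\xi$ near $\sigma$. With the preceding bound, the time left at $\sigma$ is $t_\delta-s\simeq4/\rho$.

All but a fraction $O(e^{-\alpha/5})$ of this time is spent within the next $\alpha$ cells, where $\omega=o(1)$. Equation (9) and the bound $|\dot r|\le C$ then give the composition and $r\simeq4u/\rho$.

From $p_1p_2p_3=6u^3I/(\ell\rho^4)\to3/32$ we obtain $\rho^4\simeq64u^3I/\ell$. This gives $\nu_\sigma$, and shows that the number of droplets born earlier is

$$\frac I{\rho p_1}\simeq\frac{4\ell}{3\nu_\sigma}.$$

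In neighboring cells the final radius decreases as $e^{-\xi/4}$. Much older droplets are a vanishing fraction by (18), and much younger ones are smaller since $r\le C(t_\delta-s)$. The number born earlier is therefore asymptotically $N_>$, which proves (33).

The factor $\varphi'$ varies only over ranges of $\ln r$ of order $\Lambda$. Thus (33) is the cumulative form of the spectrum $4\ell\,r^{-4}dr$. The initial barrier still sets the lifetime, but the lowest barrier sets the number of droplets.

## 9. Particular mixtures

**Every $\theta>0$ admits explosive decay.** Take an ideal binary solution with $v_1=v_2$, $y_1=y_2$ and $S_2=2$. Then $\mu_2^c=2/(S_1+2)$. The inequality $\bar\mu_2<1$ gives $\Omega>k_2$, so $\bar\mu_1<k_1S_1/k_2$. Hence

$$Q\le2k_1S_1/k_2+4/S_1.$$

This is arbitrarily small when the first component is strongly supersaturated but sticks poorly.

**Negligible evaporation.** If $a_i$ is dropped from (4), then $X=0$, and so $K=\kappa=R=0$. System (29) reduces to an equation without parameters,

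$$Y''''=6e^{-Y^2},\qquad\psi=-Y^2,\tag{34}$$

and $\mathcal N$ is a universal number. In general $K$ is proportional to $X$, so the condition $\max K<1$ limits the strength of evaporation.

**Two components without passive gas.** Here $\theta=1$. By (8), the decay is explosive exactly when $y_1$ lies strictly between $\mu_1^c$ and $\bar\mu_1$.

The barrier depends only on the current mole fraction $y$ of the first component in the vapor. Along (7),

$$(n_0-\sigma)\,dy/d\sigma=y-\bar\mu_1(y).$$

The right side cannot reach zero at $\sigma<n_0$ unless it vanishes identically. Thus $\varphi'(\sigma_*)=0$ implies $\nabla F_*=0$. Again $K=\kappa=R=0$, so (31) and (34) hold for any strength of evaporation.

For an example satisfying all the assumptions, take $v_1=v_2=1$, $k_1\ne k_2$, and

$$\ln f_1=-\beta\mu_2^2,\quad\ln f_2=-\beta\mu_1^2,\quad S_1=Py,\quad S_2=P(1-y),\qquad\beta>0,\ P>2.$$

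This liquid is stable, and (2) gives

$$\lambda=\ln P+\frac\beta4-\frac{2\beta}{2+\beta}\Big(y-\frac12\Big)^2+\dots$$

Near $y=\frac12$ both $w_i$ are positive, so (5) has a root with $u>0$. The root is smooth because $X-1$ is invertible. At $y=\frac12$ it differs from $\frac12$, since $k_1\ne k_2$. The vapor therefore crosses $y=\frac12$ with nonzero speed. Any initial state slightly before that point has $Q<1$ and a first minimum with $b>0$.

## 10. Further evolution

At constant volume, [5] argues for components of comparable mass that no further droplets are formed. This can be proved for arbitrary $k_i$.

**Result 4.** *For $\theta=0$, we have $I\le CI_0e^{-c\Lambda}$ at all $t\ge t_\delta$. Hence (15) remains valid up to the time $\tau_0e^{c\Lambda/2}$.*

Consider the bulk free energy

$$\mathcal F=-\sum_i\int_0^{m_i}\ln S_i\,dm_i+\int_0^tI\sum_i\nu_i\ln a_i\,ds.$$

The Gibbs–Duhem relation and (4) give

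$$\dot{\mathcal F}=-\int_0^tI\sum_i\partial_t\nu_i\,\ln(S_i/a_i)\,ds\le0.$$

Before $t_\delta$ all compositions are within $O(\delta)$ of $\bar\mu(0)$, so $\dot{\mathcal F}\le-c\dot\sigma$. Thus $\mathcal F\le-c\delta$ from $t_\delta$ on. Since $|\mathcal F|\le C\sigma$ for $\sigma\le\delta$, we have $\sigma\ge c\delta$ at all later times.

For $\theta=0$, the function $F$ is nondecreasing in each $m_i$, and strictly increasing near $m=0$. We set $I=0$ where $\lambda\le0$. Hence $F\ge F(0)+c$ for $t\ge t_\delta$, which proves the claim.

At constant pressure $F$ has no such monotonicity. Formulas (15) and (31) then count the droplets of the first nucleation period, and a later period is not excluded. The marginal case $Q=\theta$ and the end of nucleation for $\max K\ge1$ are not settled here.

For $\ln Z=o(\Lambda)$, the time $\tau_*$ and the typical droplet size are exponentially large, while $\nu_c\asymp\Lambda$. Quasistationary nucleation and the neglect of curvature are therefore self-consistent through the final pulse. The isothermal assumption is a real restriction: released heat raises the barrier and opposes the explosive regime.
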